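# Lean Equilibria of Machine Games: Characterization, Synchronization, and Folk Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Nash equilibrium between finite automata is *lean* if neither player can simplify his automaton while preserving Nash equilibrium. Chen proved a necessary condition on lean equilibria when complexity counts transitions. We strengthen it to a necessary and sufficient condition that can be checked in polynomial time. For almost every stage game, we extend the recurrent part of his structure theorem to both state-counting measures, apart from a bounded exceptional case for one of them. Examples show that the extension fails for arbitrary games and for the transient part of play. We also prove folk theorems for lean equilibrium under all three measures.

## 1. Setting and previous results

We use the model of Chen [2]. Fix a finite two-player game with action sets $S_1,S_2$ and payoffs $u=(u_1,u_2)$. Throughout, $\{i,j\}=\{1,2\}$. Elements of $S=S_1\times S_2$ are *letters*. The *mean* $\bar u(\sigma)$ of a nonempty word $\sigma$ is its average payoff vector. Put
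$$v_j=\min_{x_i}\max_{x_j}u_j(x),\qquad V=\{\bar u(\sigma):\ \bar u_1(\sigma)>v_1,\ \bar u_2(\sigma)>v_2\}.$$
Thus $V$ is Chen's set of feasible, strictly enforceable payoffs.

A *machine* $M_i$ has a finite state set $Q_i$, an initial state, an output function $Q_i\to S_i$, and a transition function $Q_i\times S_j\to Q_i$. Two machines generate state pairs $(q^t)_{t\ge1}$ and a *play* $s=(s^t)_{t\ge1}$. Their payoff $w$ is the limit of means.

A *threat state* of $M_i$ is an absorbing state whose output holds $j$ to at most $v_j$. All other states are *normal*. The three complexity measures are:

- $|Q|$, the number of states;
- $|R|$, the number of normal states;
- $\|\delta\|$, the number of *normal transitions*, those between normal states.

Given a Nash equilibrium $(M_1,M_2)$, a *replacement* for $M_i$ is a machine that forms a Nash equilibrium with $M_j$. The equilibrium is *lean* if neither machine has a replacement of smaller complexity.

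Write $t\equiv_i t'$ if $q_i^t=q_i^{t'}$, and $t\equiv_q t'$ if $q^t=q^{t'}$. Write $t\equiv_s t'$ if $s^{t+k}=s^{t'+k}$ for all $k\geq 0$. The machines are *synchronized* on a set of times if $\equiv_1,\equiv_2,\equiv_q,\equiv_s$ coincide on it. A time $t$ is *late* if $q^t$ occurs infinitely often. A state is *recurrent* if it is played infinitely often.

**Previous results.** The strongest structure theorem for lean equilibrium that I know of is Chen's main theorem [2, Theorem 6.4]. It says that a $\|\delta\|$-lean equilibrium with payoff in $V$ is synchronized on all times, and that the reachable normal part of each machine is a path leading into a cycle.

Chen gives no converse. For $|R|$ he proves partial structural statements, including $|R_1|=|R_2|$ [2, Lemmas 6.1–6.3]. For $|Q|$ he gives examples but no structure theorem. His payoff constructions for the Prisoner's Dilemma cover several segments and one triangle [2, Section 5].

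Abreu and Rubinstein [1] study a stricter concept, in which a player simplifies whenever his own payoff is preserved. They prove that the states in the cycle are distinct and that the players' actions in the cycle correspond one-to-one, so the folk theorem fails. Their simplifications need not preserve Nash equilibrium, so their theorem does not apply to lean equilibria. Later work on additive state costs concerns other solution concepts. It includes the mixed-strategy folk theorem of Hernández and Solan [3] and the cost thresholds of Muhammad and Joseph [4].

## 2. New results

Let $s$ be an ultimately periodic play with payoff $w$, least preperiod $d\ge0$ and least period $p$. Put $n=d+p$. Let $\pi(t)$ be the unique element of $\{1,\dots,n\}$ with $\pi(t)\equiv_s t$. Define player $j$'s *surplus* by
$$X_j(t)=\sum_{\tau<t}\bigl(u_j(s^\tau)-w_j\bigr).$$
Note that $X_j(t)=X_j(\pi(t))$.

A *trigger machine* for $s$ and player $i$ has states $1,\dots,n$ and starts at $1$. State $t$ outputs $s_i^t$. It moves to $\pi(t+1)$ on input $s_j^t$, and to a threat state on any other input. Further states are allowed if they contribute no normal transitions. Let $T_i(s)$ be the version with just $1,\dots,n$ and one threat state.

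Following [2], call times $t\not\equiv_s t'$ *$i$-compatible* if $s_i^{t+m}=s_i^{t'+m}$ at the least $m\ge0$ for which $s^{t+m}\ne s^{t'+m}$. An *$i$-shortcut* is an $i$-compatible pair $1\le t<t'\le n$ such that $s^t=s^{t'}$ and
$$X_j(t')\le X_j(t)\ \text{ if } t<d,\qquad\qquad X_j(t')=X_j(t)\ \text{ if } t\ge d.$$

**Theorem 1 (characterization).** In any game, a pair of machines with play $s$ and payoff in $V$ is a $\|\delta\|$-lean equilibrium if and only if both are trigger machines for $s$ and $s$ has no shortcut for either player.

For rational payoffs this is a polynomial-time test. Indeed $n\le|Q_1||Q_2|$, and inequivalent times disagree within $n$ steps.

Call a game *generic* if, for each $j$, the numbers $(u_j(x))_{x\in S}$ are linearly independent over $\mathbb Q$. Lebesgue-almost every game is generic.

**Theorem 2 (state measures).** In a generic game, the following hold.

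(a) Every $|R|$-lean equilibrium with payoff in $V$ is synchronized on the late times.

(b) Every $|Q|$-lean equilibrium with payoff $w\in V$ is synchronized on the late times, except possibly when both of the following hold: $w=(u(x)+u(y))/2$ for some $x,y\in S$, and each machine has at most six recurrent states.

(c) Let $\sigma$ be a word with mean in $V$ that is not a proper power. Some $|R|$-lean equilibrium eventually repeats $\sigma$ if and only if $s=\sigma^\infty$ satisfies, for both $j$,
$$s^t,\ s^{t'}\text{ differ exactly in $j$'s action}\ \Longrightarrow\ X_j(t)\ne X_j(t').\tag{1}$$

Condition (1) is the lean counterpart of the Abreu–Rubinstein one-to-one correspondence. Section 6 shows that neither "generic" nor "late" can be dropped from (a) or (b). I do not determine whether the exceptional case in (b) occurs.

**Theorem 3 (folk theorems).**

(a) In every game and for each of the three measures, the lean payoffs in $V$ are dense in $V$.

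(b) In a generic game and for each measure, every $w\in V$ is a lean payoff.

(c) In a game with rational payoffs, every $w\in V$ is a $\|\delta\|$-lean payoff, with the following exception. Suppose that, for some $j$, we have $w_j=\max_S u_j$ and all maximizers of $u_j$ share one action of player $i$. Then $w$ is a $\|\delta\|$-lean payoff if and only if it is the mean of a word without repeated letters.

In particular, every point of $V$ is a $\|\delta\|$-lean payoff in Chen's Prisoner's Dilemma.

**Sources of ideas.** Copying the opponent's machine, merging states with equal output, and punishing by a reset go back to [1]. Chen's rigidity argument [2, Theorem 5.4] already compares the payoffs of subcycles. Counting states through incompatible times appears in [2, 5]. The main new ingredients are the shortcut criterion, Lemma 6, and the denominator argument of Section 7.1.

## 3. Preliminaries

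View a machine as a directed multigraph, labelling each transition by the letter formed from its output and input. A closed walk *gives* a player the mean of his payoffs over its labels. The *recurrent graph* $K_i$ consists of the states and transitions of $M_i$ used at late times. It is strongly connected.

Player $j$'s best-response payoff against $M_i$ is the most that a reachable cycle of $M_i$ gives him [2, Section 4]. It is at least $v_j$, since he can play a stage best response in every round. If $w\in V$, no threat state is played, so all played states and transitions are normal.

**Lemma 4.** In a Nash equilibrium with payoff $w$, every closed walk in $K_i$ gives $j$ exactly $w_j$. Moreover, if $t<t'$ and $q_i^t=q_i^{t'}$, then $X_j(t')\le X_j(t)$, with equality if the intervening transitions lie in $K_i$.

*Proof.* Give a transition labelled $x$ the weight $u_j(x)-w_j$. No reachable closed walk has positive weight. One period of the state pairs traces a closed walk $W$ of weight zero that uses every edge of $K_i$.

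Let $C$ be a closed walk in $K_i$. For large $m$, the edge-count vector $mW-C$ is a nonnegative integer circulation, and hence a sum of cycles. Its weight is therefore at most zero, so $C$ has weight zero. Finally, the closed walk from time $t$ to time $t'$ has weight $X_j(t')-X_j(t)$. ∎

A *skeleton* for $i$ is a finite directed multigraph with a start vertex and edges labelled by letters. Every vertex must have an outgoing edge. Edges leaving the same vertex must have equal $i$-actions and distinct $j$-actions.

The *completion* of a skeleton is the machine obtained by adding one threat state and sending all missing transitions there. If the skeleton has $k$ vertices and $e$ edges, its completion has $|Q|=k+1$, $|R|\le k$ and $\|\delta\|\le e$.

**Lemma 5.** Let $(M_1,M_2)$ be a Nash equilibrium with payoff $w$. Let $B$ be a skeleton for $i$ whose play against $M_j$ never needs a missing transition and has payoff $w'$. Suppose $w'_i=w_i$, $w'_j\ge v_j$, and no cycle of $B$ gives $j$ more than $w'_j$. Then the completion of $B$ is a replacement for $M_i$.

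*Proof.* Player $i$ still obtains his best-response payoff. Every simple cycle of the completion is a cycle of $B$ or a loop at the threat state, so it gives $j$ at most $w'_j$. ∎

## 4. Proof of Theorem 1

### 4.1 Lean machines are trigger machines

This step is Chen's theorem, and we include a short proof. Let $(M_1,M_2)$ be $\|\delta\|$-lean with payoff $w\in V$. Let $P_i$ be the set of played states of $M_i$.

Decompose the periodic walk in $K_j$ into simple cycles. All of them give $i$ exactly $w_i$, and one gives $j$ at least $w_j$. Take that cycle together with a shortest path to it from the initial state through played states. This graph has out-degree one, so it is a skeleton for $i$, and it has at most $|P_j|$ edges. Lemma 5 and leanness give
$$\|\delta_i\|\le |P_j|\le\|\delta_j\|.$$

By symmetry, equality holds throughout. So each played state has exactly one outgoing normal transition, and there are no other normal transitions. It follows that $q_i^t$ determines the future play. Hence $\equiv_i$ refines $\equiv_s$, and $|P_i|\ge n$.

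On the other hand, $T_i(s)$ is a replacement, so $|P_i|=\|\delta_i\|\le n$. Thus $\equiv_i$ equals $\equiv_s$, and $M_i$ is a trigger machine.

### 4.2 A shortcut gives a simpler replacement

Let $t<t'$ be an $i$-shortcut, and let $m\ge1$ be least with $s^{t+m}\ne s^{t'+m}$. The difference $X_j(t'+k)-X_j(t+k)$ is constant for $0\le k\le m$. By Lemma 5, it suffices to build a skeleton for $i$ that carries $s$, has fewer than $n$ edges, and has no cycle giving $j$ more than $w_j$.

**Case $t\ge d$.** Start from the $n$-edge skeleton of $T_i(s)$. Put
$$a=\pi(t+m-1),\quad b=\pi(t'+m-1),\quad a^+=\pi(t+m),\quad b^+=\pi(t'+m).$$
Then $s^a=s^b$, while $s^{a^+}$ and $s^{b^+}$ differ exactly in $j$'s action. In particular $a\ne b$. Identify $a$ with $b$, $a^+$ with $b^+$, and the edge $a\to a^+$ with the edge $b\to b^+$.

If the two vertex pairs are disjoint, the result is a skeleton. If they meet, exactly one of $a^+,b^+$ lies in $\{a,b\}$, because their letters differ. The merged vertex then has two outgoing edges, labelled $s^{a^+}$ and $s^{b^+}$, so the result is again a skeleton.

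It has $n-1$ edges and carries $s$. Identified vertices have equal surplus $X_j$, so by telescoping every cycle gives $j$ exactly $w_j$.

**Case $t<d$.** Put $e=t'-t$, $I=\{t,\dots,t+m\}$ and $d'=\max(d,t+m)$. Let $\pi'$ fix $1,\dots,d'+p$ and reduce larger times modulo $p$ into $\{d'+1,\dots,d'+p\}$. Define
$$\phi(\tau)=\pi'(\tau)\quad(\tau\notin I),\qquad\qquad \phi(\tau)=\phi(\tau+e)\quad(\tau\in I),$$
using downward recursion on $I$. Take the graph with vertices $\{1,\dots,d'+p\}\setminus I$, start vertex $\phi(1)$, and edges
$$E_\tau:\ \phi(\tau)\xrightarrow{\ s^\tau\ }\phi(\tau+1)\qquad(\tau\ge1),$$
where edges with equal endpoints and label are identified. This graph carries $s$.

We have $E_\tau=E_{\tau+e}$ for $t\le\tau<t+m$, and $E_\tau=E_{\tau+p}$ for $\tau>d'$. So the edges are $E_\tau$ for each vertex $\tau$, together with $E_{t+m}$. The edge $E_{t+m}$ leaves $\pi'(t'+m)$, and its label differs exactly in $j$'s action from that of the other edge leaving this vertex. The graph is therefore a skeleton. Its number of edges is
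$$d'+p-m=\max(d-m,t)+p<n.$$

Edges leaving a vertex below $t$ go to larger vertices. Edges leaving a vertex above $t+m$ stay above $t+m$. Thus cycles use only edges $E_\tau$ with $\tau\ge t+m$. For these edges,
$$u_j(s^\tau)-w_j\le X_j(\phi(\tau+1))-X_j(\phi(\tau)).$$
This is an equality for $\tau>t+m$. For $\tau=t+m$ it follows from $X_j(t'+m)\le X_j(t+m)$. Summing around a cycle shows that it gives $j$ at most $w_j$.

### 4.3 Without shortcuts, a trigger pair is lean

A trigger pair for $s$ is a Nash equilibrium with $\|\delta_1\|=\|\delta_2\|=n$. Suppose $s$ has no shortcut, and let $B$ be a replacement for $M_i$. Since $w_i>v_i$, the play of $B$ against $M_j$ is $s$. Let $e^t$ be the transition that $B$ uses at time $t$. All these transitions are normal.

Suppose $t<t'$, $e^t=e^{t'}$ and $\pi(t)\ne\pi(t')$. The two runs of $B$ are in the same state up to and including the first disagreement of letters. So $\pi(t)$ and $\pi(t')$ carry the same letter and are $i$-compatible. By Lemma 4, $X_j(\pi(t'))\le X_j(\pi(t))$, with equality if the intervening transitions are recurrent.

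Since there are no shortcuts, we conclude:

1. each $e^t$ with $t<d$ is used only once;
2. the transitions at $p$ consecutive late times are distinct.

If $d=0$, this already gives $n$ transitions. If $d\ge1$, it gives $n-1$. Were these all the transitions used, every $e^\tau$ with $\tau\ge d$ would be recurrent. Then $e^d=e^{t'}$ for some $t'>d$ with equal surplus, and $(d,\pi(t'))$ would be a shortcut. Hence $B$ has at least $n$ normal transitions. ∎

## 5. Proof of Theorem 2

In a generic game, the mean payoff of either player determines the letter frequencies of a word. Fix a lean equilibrium with payoff $w\in V$, and let $N$ be the least common denominator of its letter frequencies.

By Lemma 4, every closed walk in $K_1$ or $K_2$ has these frequencies. It therefore has mean $w$ and length divisible by $N$. Consequently $N\mid p$, and:

> (∗) At late times, either one of the states $q_1^t,q_2^t$ determines $t\bmod N$, $X_1(t)$ and $X_2(t)$.

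### 5.1 Cores

Let $k_i$ be the number of vertices of $K_i$, and $a_i$ the number of played states outside $K_i$. Let $o_i$ be the first vertex of $K_i$ that is played. Erasing loops gives a path of at most $a_i$ edges from the initial state to $o_i$.

A *core* for $i$ is a skeleton for $i$ with two properties:

- its play against $M_j$ started at $o_j$ uses only edges of the skeleton and of $K_j$;
- each of its cycles gives $j$ exactly $w_j$.

Let $c_i$ be the least number of vertices in a core for $i$. A simple cycle of $K_j$ through $o_j$ is a core. So is $K_i$, started at a state paired with $o_j$ at some late time. Thus $c_i\le\min(k_1,k_2)$.

Prefix a smallest core with a chain of at most $a_j$ new vertices that steers $M_j$ to $o_j$. The resulting play eventually repeats a closed walk of $K_j$, so its payoff is $w$. By Lemma 5, the completion is a replacement.

Put $\kappa=0$ for the measure $|R|$ and $\kappa=1$ for $|Q|$. The complexity of $M_i$ is at least $a_i+k_i$, so leanness gives $a_i+k_i\le a_j+c_i+\kappa$. Adding over both players,
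$$k_1+k_2\le c_1+c_2+2\kappa.\tag{2}$$

### 5.2 Branching saves a state in every layer

A vertex of $K_i$ *branches* if it has at least two outgoing edges in $K_i$.

**Lemma 6.** If some vertex of $K_1$ or $K_2$ branches, then $c_1+c_2\le k_1+k_2-N$.

*Proof.* Suppose a vertex of $K_1$ branches. By (∗), the vertices of $K_1$ split into nonempty layers $L_a$, $a\in\mathbb Z_N$, according to time modulo $N$. Edges go from $L_a$ to $L_{a+1}$. Let $\Theta$ be the set of indices of the layers of minimum size. We show that player 2 saves a state for each index outside $\Theta$, and player 1 saves a state for each index in $\Theta$.

A simple cycle through $o_1$ meets all layers equally often. It therefore misses a vertex of every layer whose index is outside $\Theta$. Hence
$$c_2\le k_1-(N-|\Theta|).\tag{3}$$

Identify the late times modulo the least period of the state pairs, which is a multiple of $N$. Distinct times then have distinct state pairs. For each $a\in\Theta$ we choose distinct times $t_a,t'_a$, both congruent to $a$, with $q_1^{t_a}=q_1^{t'_a}$, such that one of the following holds:

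- (α) $s^{t_a}$ and $s^{t'_a}$ differ exactly in player 2's action;
- (β) $s^{t_a}=s^{t'_a}$, $a+1\in\Theta$, and $(t_{a+1},t'_{a+1})=(t_a+1,t'_a+1)$.

If $L_a$ contains a branching vertex, choose times at which two of its outgoing edges are used. This gives (α).

Otherwise, the successor map $L_a\to L_{a+1}$ is well defined and onto. Since $L_a$ has minimum size, this map is a bijection and $a+1\in\Theta$. Set $t_a=t_{a+1}-1$ and $t'_a=t'_{a+1}-1$. Injectivity gives $q_1^{t_a}=q_1^{t'_a}$, and this vertex has only one outgoing edge, so (β) holds. The recursion terminates because some layer contains a branching vertex.

Put $y_a=q_2^{t_a}$ and $y'_a=q_2^{t'_a}$. These vertices are distinct because the two state pairs are distinct. By (∗), the sets $\{y_a,y'_a\}$ for $a\in\Theta$ are pairwise disjoint.

Keep exactly one outgoing edge at each vertex of $K_2$. At $y_a$ and $y'_a$, keep the edges used at times $t_a$ and $t'_a$. Started at $o_2$, this graph is a core for player 1 with $k_2$ vertices: it tracks the state of $M_2$.

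Now identify $y_a$ with $y'_a$ for every $a\in\Theta$. In case (α), the two outgoing edges have equal 1-actions and different 2-actions. In case (β), they have equal labels and identified endpoints, and we identify the edges too. The result is a skeleton for player 1 that produces the same play against $M_2$ started at $o_2$.

Since $q_1^{t_a}=q_1^{t'_a}$, property (∗) shows that $y_a$ and $y'_a$ have equal surplus $X_2$. So every cycle of the new skeleton gives player 2 exactly $w_2$. It is a core, and therefore $c_1\le k_2-|\Theta|$. Adding (3) proves the lemma. ∎

### 5.3 Parts (a) and (b)

**Suppose no vertex branches.** Then $K_1$ and $K_2$ are simple cycles, so $p$ divides $k_1$ and $k_2$. The $p$-cycle of the play, started at a suitable position, is a core for either player. By (2),
$$(k_1-p)+(k_2-p)\le2\kappa.$$
If $k_1=k_2=p$, all four relations are congruence modulo $p$ on the late times. Otherwise $\kappa=1$, $N\le p\le2$ and $k_1,k_2\le4$. This falls under the exception in (b).

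**Suppose a vertex branches,** say in $K_1$. At least two letters then recur, so $N\ge2$. Lemma 6 and (2) give $N\le2\kappa$. Hence $\kappa=1$ and $N=2$.

Exactly two letters $x,y$ recur, each with frequency $1/2$, and they share player 1's action. So $M_2$ has constant input at late times, and $K_2$ is a simple cycle. Around this cycle, the running count of $x$'s minus $y$'s is a closed walk with steps $\pm1$. If it takes $m$ values, then $k_2\ge2(m-1)$.

Take these $m$ values as vertices, with $x$-edges going up and $y$-edges going down, and start at the value corresponding to $o_2$. This is a core for player 1, so $c_1\le m$. Since $c_2\le\min(k_1,k_2)$, inequality (2) gives $\max(k_1,k_2)\le m+2$. Thus $2(m-1)\le m+2$, so $m\le4$ and $k_1,k_2\le6$. This also falls under the exception in (b).

### 5.4 Part (c)

Suppose an $|R|$-lean equilibrium eventually repeats $\sigma$. We have shown that $k_1=k_2=p=|\sigma|$. If (1) fails for $j$, identify the two offending vertices of the $p$-cycle. This gives a core for $i$ with $p-1$ vertices. Since $c_j\le p$, this contradicts (2).

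Conversely, assume (1), and consider $(T_1(s),T_2(s))$ for $s=\sigma^\infty$. Each machine has $p$ normal states. Any replacement for $T_i(s)$ reproduces $s$.

Suppose the replacement uses one state at two late times that are incongruent modulo $p$. Follow both runs to the first disagreement of letters. The states there are still equal. So the letters differ exactly in $j$'s action, and the surpluses $X_j$ agree by Lemma 4. This contradicts (1). Hence the replacement has at least $p$ normal states. ∎

## 6. The restrictions in Theorem 2 are needed

**Example 7 (genericity).** Consider the following game, in which $v=(0,0)$.

| | 0 | 1 | 2 |
|---|---|---|---|
| **0** | (0,0) | (4,0) | (4,0) |
| **1** | (0,4) | (−1,1) | (3,3) |
| **2** | (0,4) | (1,−1) | (0,0) |

Each machine has states $0,1,2$, outputs the name of its state, and starts at $1$. With inputs written over the arrows, the transitions are
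$$M_1:\ 1\xrightarrow{1}1,\quad 1\xrightarrow{2}2,\quad 2\xrightarrow{1}1;\qquad\qquad M_2:\ 1\xrightarrow{2}1,\quad 1\xrightarrow{1}2,\quad 2\xrightarrow{1}1.$$
All other transitions go to the threat state $0$.

The play repeats $(1,1),(1,2),(2,1)$ and has payoff $(1,1)$. All times are late, and $\equiv_1$ differs from $\equiv_2$. In $M_i$, the normal loop and the 2-cycle both give $j$ the payoff $1$, so the pair is a Nash equilibrium. They give $i$ the payoffs $-1$ and $2$, respectively.

Let $B$ be a replacement for $M_j$. It keeps $M_i$ out of state $0$, so it never plays $0$ against $M_i$, and $i$ earns at most $2$. Since $i$ earns at least $v_i=0$, the 2-cycle of $M_i$ recurs, and with it the letter $(1,2)$.

If $B$ had only one recurrent state, it would have a loop labelled $(1,2)$, which gives $i$ the payoff $3$. So $B$ has at least two states with nonzero output, and these are normal. It also has a state with output $0$, since otherwise $i$ could earn $4$ by always playing $0$. The pair is therefore lean for both $|R|$ and $|Q|$.

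**Example 8 (late times).** Give each player the actions $a,b,z$. Let $(a,a)$ and $(b,b)$ pay $(1,1)$, and let all other letters pay $(0,0)$. Perturb each payoff by less than $1/10$ to make the game generic.

Each machine has states $1,2,3$ with outputs $a,a,b$. It advances cyclically when its input equals its output, and otherwise moves to state $1$. Start $M_1$ at $1$ and $M_2$ at $3$. Then $q^1=(1,3)$ and $q^2=(1,1)$, so the machines are not synchronized on $\{1,2\}$.

Both players earn more than $9/10$, so the payoff lies in $V$. Every simple cycle other than the one played has at most three edges and contains a mismatch, so it gives less than $2/3+1/10$. The pair is thus a Nash equilibrium.

By genericity, any replacement preserves the frequencies $(2/3,1/3)$. By Lemma 4, it therefore has at least three recurrent states, all normal. The pair is lean for both $|R|$ and $|Q|$.

## 7. Proof of Theorem 3

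### 7.1 Part (a)

Assume $V\neq\emptyset$. Then each $u_j$ is nonconstant and each player has at least two actions. Fix letters $x,y$ that differ in both coordinates.

Choose a $\mathbb Q$-linear map $f_j$ from the rational span of $u_j(S)$ to $\mathbb Q$ such that $\hat u_j=f_j\circ u_j$ is integer-valued and nonconstant. The *$j$-denominator* of a mean $w$ is the reduced denominator of $f_j(w_j)$. It divides the length of every word that gives $j$ the mean $w_j$.

Let $\mu$ be a full-support distribution on $S$ such that, for both $j$, we have $\mathbb E_\mu u_j>v_j$ and $\mathbb E_\mu\hat u_j$ is irrational. The last condition excludes only countably many hyperplanes, so the vectors $\mathbb E_\mu u$ approximate every point of $V$. It suffices to approximate $\mathbb E_\mu u$ by lean payoffs in $V$.

Fix $0<\varepsilon<\mu(x)/4$. For each large prime $N$, put $r=\lceil\varepsilon N\rceil$. Choose a word $\sigma$ of length $N$ containing three disjoint copies of $x^ry$, with frequencies tending to $\mu$ as $N\to\infty$. By irrationality, the following holds for large $N$:

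> (∗∗) Every word whose letter frequencies are each within $2/N$ of those of $\sigma$ has mean in $V$, and both its denominators exceed $1/\varepsilon$.

If such a word has length $N$, both denominators equal $N$, since $N$ is prime.

**The measures $|R|$ and $\|\delta\|$.** The machines $T_i(\sigma^\infty)$ form a Nash equilibrium, and each has complexity $N$. Any replacement reproduces $\sigma^\infty$. By Lemma 4, every simple cycle in its recurrent graph has length divisible by $N$. So the pair is lean for both measures.

**The measure $|Q|$.** Let $\rho$ be a word of length $N$ differing from $\sigma$ in at most one position. Take the $N$-cycle labelled $\rho$, and let $t^*$ be a vertex maximizing the surplus $X_j$ of $\rho^\infty$. The *reset machine* for $i$ sends every missing transition to $t^*$.

Call a machine for $i$ *$\rho$-safe* if none of its cycles gives $j$ more than $\bar u_j(\rho)$. Let $A_i(\rho)$ be the reset machine if it is $\rho$-safe, and $T_i(\rho^\infty)$ otherwise. Both machines start at the first position of $\rho$. Then $(A_1(\rho),A_2(\rho))$ is a Nash equilibrium.

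**Claim 1.** If some $\rho$-safe $N$-state machine for $i$ has a Hamiltonian cycle labelled $\rho$, then $A_i(\rho)$ is the reset machine.

*Proof.* Take a transition $t\to t'$ of that machine, with label $z$. Close it up along the Hamiltonian cycle. Safety gives
$$u_j(z)-\bar u_j(\rho)\le X_j(t')-X_j(t)\le X_j(t^*)-X_j(t).$$
Telescoping shows that the reset machine is $\rho$-safe. ∎

**Claim 2.** Let $B$ be a replacement for $A_j(\rho)$ with at most $N$ states. Then $B$ has exactly $N$ states. Its recurrent graph is a Hamiltonian cycle labelled by a word $\rho'$ that differs from $\rho$ in at most one position.

*Proof.* If $A_i(\rho)$ is the trigger machine, the play is $\rho^\infty$. If it is the reset machine, every simple cycle in its recurrent graph gives $j$ exactly $\bar u_j(\rho)$, and so has length $N$. A reset transition on such a cycle must leave the predecessor of $t^*$.

In either case, the late play consists of copies of $\rho$, in each of which one fixed position may be altered. By (∗∗), the $i$-denominator $D$ of its payoff exceeds $1/\varepsilon$. By Lemma 4, late times with the same state of $B$ are congruent modulo $D$. In particular $D\le N$.

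Suppose $D<N$, so that $\gcd(D,N)=1$. One of the three copies of $x^ry$ is never altered, and it recurs every $N$ steps. So for each $k\in\{1,\dots,r\}$ and each residue modulo $D$, there is a late time in that residue class from which the play begins with $x^ky$.

Different residues require different states of $B$. So do different values $k<k'$: after $k$ inputs $x_i$, the machine must output $y_j$ in one case and $x_j$ in the other. Thus $B$ has at least $rD>N$ states, a contradiction.

Hence $D=N$, and $B$ has exactly one state for each residue modulo $N$. Both outputs are then eventually $N$-periodic, which proves the claim. ∎

If $(A_1(\sigma),A_2(\sigma))$ is $|Q|$-lean, we are done. Otherwise, by Claim 2, some $A_j(\sigma)$ is the trigger machine and has an $N$-state replacement, with eventual word $\rho'$. This replacement is $\rho'$-safe, so by Claim 1, $A_j(\rho')$ is the reset machine.

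In particular $\rho'\ne\sigma$, so $A_i(\sigma)$ must be the reset machine. It too is $\rho'$-safe and has a Hamiltonian cycle labelled $\rho'$. By Claim 1, $A_i(\rho')$ is also the reset machine.

Both machines in $(A_1(\rho'),A_2(\rho'))$ therefore have $N$ states, and Claim 2 shows that this pair is $|Q|$-lean. In either case the lean payoff obtained lies in $V$ and tends to $\mathbb E_\mu u$ as $N\to\infty$. ∎

### 7.2 Part (b)

Start from a trigger pair with payoff $w$, and pass to simpler replacements for as long as possible, as in [2, Proposition 3.2]. The process ends at a lean equilibrium. Each step preserves the payoff of the player who simplifies. By genericity it preserves the letter frequencies, and hence $w$. ∎

### 7.3 Part (c)

If $\sigma$ has no repeated letter, then $\sigma^\infty$ has no shortcut. By Theorem 1, the mean of such a word is a lean payoff whenever it lies in $V$. In particular we may assume $w\notin u(S)$.

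Call a letter $x$ *$j$-neutral* if $u_j(x)=w_j$. No letter is neutral for both players. A *block word* consists of two or more constant blocks with pairwise distinct letters.

**Block criterion.** Let $\sigma$ be a block word with mean $w$. Suppose that, for both $j$, each $j$-neutral block is followed cyclically by a block with a different $i$-action. Then $w$ is a lean payoff.

To see this, note that $d=0$ for $\sigma^\infty$, and that both positions of an $i$-shortcut would lie in one block. Equality of their surpluses makes that block $j$-neutral. The first disagreement then compares its letter with that of the next block, which contradicts $i$-compatibility. So Theorem 1 applies.

Put $g(x)=u(x)-w$ and $F=\operatorname{conv}u(S)$. Let $z$ be a letter in which each player uses an action that minmaxes the other. Both coordinates of $g(z)$ are negative. Every $j$-neutral letter has an $i$-action different from $z_i$.

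**Case 1: $w$ is in the relative interior of $F$.** Then $-g(z)$ lies in the cone generated by $g(S)$. By Carathéodory's theorem, it is a positive combination of one or two linearly independent vectors of $g(S)$. The coefficients are rational, because all these vectors are rational. So $w$ is the mean of a block word on letters $\{x,z\}$ or $\{x,y,z\}$, with the blocks in any order.

If at most one letter is neutral, place it immediately before $z$. If $x$ and $y$ are both neutral, they are neutral for different players, since $-g(z)$ has two positive coordinates. Say $x$ is 2-neutral and $y$ is 1-neutral. If $x_1\ne y_1$, use the order $x,y,z$. Otherwise $x_2\ne y_2$, and we use the order $y,x,z$. The block criterion applies in each case.

**Case 2: $w$ is inside an edge of $F$ parallel to neither axis.** Use a block word on two letters whose payoffs are the endpoints of the edge. Neither letter is neutral.

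**Case 3: $w$ is inside an edge on which $u_j$ is constant.** Since $w_j>u_j(z)$, we have $w_j=\max_S u_j$. The maximizers of $u_j$ split into two nonempty classes according to the sign of $g_i$.

If the maximizers do not all share one $i$-action, some two letters from opposite classes have different $i$-actions. A block word on these two letters with mean $w$ satisfies the criterion.

If they all share one $i$-action, we are in the exceptional case, where sufficiency was shown above. For necessity, take a lean equilibrium with payoff $w$. After time $d$, every letter maximizes $u_j$, so both $X_j$ and player $i$'s action are constant. A repeated letter in $s^{d+1}\cdots s^{d+p}$ would therefore give an $i$-shortcut, which Theorem 1 excludes. Hence $w$ is the mean of a word without repeated letters. ∎
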